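# Equivariant classes of linear orbits of plane curves, in every characteristic

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let a curve of degree $d$ move in a moving plane, in a family with $d(d+3)/2-8$ parameters. How many members of the family are projectively equivalent to a given curve $C$?

If the plane is fixed and the family is a general linear system, the answer is the degree of the closure of the $\mathrm{PGL}(3)$-orbit of $C$. Aluffi and Faber computed this degree for smooth complex curves in terms of their flexes ([Aluffi-Faber1], Theorem III). They later treated all curves in characteristic $0$, and listed positive characteristic among the remaining questions [Aluffi-Faber2].

If the plane moves, the expected number is a polynomial in Chern classes: the *equivariant class* of the orbit closure. Lee, Patel and Tseng took up the computation of this class, and obtained it for cubics, for all smooth quartics and for several singular quartics [LPT]. It is also known for line arrangements [LPST], for representations of $\mathrm{GL}(2)$ [Deopurkar], and for the general cubic surface [DPT].

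Here we give a closed formula for the equivariant class of *every* plane curve, over an algebraically closed field of *any* characteristic (Theorem III, §3.6). The curve may be singular, reducible or non-reduced, and its stabilizer may be infinite. As in the papers just cited, the class comes multiplied by the order, or the degree, of the stabilizer.

For smooth curves the result is short. In characteristic $0$, let $\chi_n$ be the Euler characteristic of the set of points where the tangent line has contact of order exactly $n$. The class is an explicit affine function of the $\chi_n$, and it specializes to the following form of the Aluffi–Faber predegree:
$$d^8-\sum_n\chi_n\,n^3\bigl(28d^2-24d(n+1)+6n^2+9n+6\bigr).$$
The same formulas hold in characteristic $p$, once the $\chi_n$ are corrected by wild terms. The predegree sees only four power sums of the orders of the flexes, but the class determines every $\chi_n$.

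We do not resolve the orbit map. In §2 we reduce the problem, for any reductive group, to intersection numbers on a blow-up of the flag variety. We evaluate these numbers only for plane curves, in §3. There a single point-condition reduces them to intersection numbers on ruled surfaces, which we compute on trees.

Several ideas come from earlier work. The integral in §2 is in the spirit of [Kazarnovskii], and its divisors are of the kind used in [Altmann-Hausen]. Localization is combined with Newton polygons in [Deopurkar]. Lemma 3.4 is a standard fact of potential theory on trees (cf. [Baker-Rumely]). In characteristic $0$, our Newton polygons and lattices $\Lambda_r$ correspond to the limits of types IV and V in [Aluffi-Faber2], although we do not use that classification.

## §2. A reduction to the flag variety

We work over an algebraically closed field $\Bbbk$, with rational Chow groups. Characters and line bundles are identified with their first Chern classes.

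### §2.1. Equivariant integrals

Let a torus $T$ act on a variety $S$ with complete fixed locus. The push-forward $A_*^T(S^T)\to A_*^T(S)$ becomes an isomorphism after inverting the nonzero characters [Brion2], [Edidin-Graham1]. So every class has an integral $\int_S$, which is a rational function in the characters.

Integrals commute with proper push-forward. They are sums of contributions of the components of $S^T$, each computed in an invariant neighborhood. If $\varphi\neq0$ is a regular function with $\varphi(tx)=\chi(t)\varphi(x)$, then
$$\chi\int_S\gamma=\int_{\operatorname{div}\varphi}\gamma.\tag{2.1}$$

### §2.2. The divisors attached to a vector

Let $G$ be a connected reductive group, with Borel subgroup $B=TU$ and simple roots $\alpha_i$. Let $\Delta$ be the product of the roots of $U$. On $Y=B\backslash G$, let $L_\lambda$ be the line bundle whose sections satisfy $\varphi(bg)=\lambda(b)\varphi(g)$.

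Let $W$ be a representation on which some central cocharacter has positive weights, and let $v\in W$. Denote by $f_j(g)$ the coordinates of $gv$ in a basis of weight vectors, and by $\chi_j$ their weights. Consider the products $\prod f_j^{n_j}$ such that $\lambda-\sum n_j\chi_j\in\sum\mathbb N\alpha_i$. They generate a $B$-stable ideal on $G$, which descends to an ideal sheaf $I_\lambda$ on $Y$.

For a projective variety $Y'$ mapping to $Y$, put
$$S'=\operatorname{Spec}_{Y'}\bigoplus_\lambda (I_\lambda\mathcal O_{Y'})\otimes L_\lambda ,$$
and write $S$ when $Y'=Y$. Given a local section $g_y$ of $G\to Y$, the variety $S'$ is locally the closure of the set of points
$$\bigl(y,\ \alpha_i(t),\ \chi_j(t)f_j(g_y)\bigr),\qquad y\in Y',\ t\in T.$$
Discard the $f_j$ that vanish identically on $Y'$. Let $\mathcal C$ be the cone spanned by the remaining $\chi_j$ and the $\alpha_i$. *We assume that these characters generate the character lattice.* This will be automatic in §3.

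For $\lambda\in\mathcal C$ and a real valuation of $\Bbbk(Y')/\Bbbk$, set
$$\operatorname{val}D_\lambda=\min\Bigl\{\sum n_j\operatorname{val}f_j\ :\ n_j\in\mathbb R_{\ge0},\ \ \lambda-\sum n_j\chi_j\in\sum\mathbb R_{\ge0}\alpha_i\Bigr\}.\tag{2.2}$$

**Lemma 2.1.** *Formula (2.2) defines real Cartier divisors $D_\lambda$ on one blow-up $\widetilde Y$ of $Y'$, piecewise linear in $\lambda$. For $\gamma\in A^*(Y')$,*
$$\int_{S'}\gamma=\int_{\mathcal C}e^{-\lambda}\Bigl(\int_{\widetilde Y}\gamma\cdot\exp(L_\lambda-D_\lambda)\Bigr)d\lambda ,$$
*where $d\lambda$ gives the character lattice covolume $1$.*

*Proof.* The domains of linearity of (2.2) are cones spanned by some of the $\chi_j$ and $\alpha_i$. So (2.2) is linear on the cones of one simplicial fan, independent of the valuation.

For integral $\lambda$, the minimum is attained at a point with bounded denominators. Hence, for $n$ sufficiently divisible, $\operatorname{val}I_{n\lambda}=n\operatorname{val}D_\lambda$ for all integral $\lambda\in\mathcal C$ and all valuations. Take for $\widetilde Y$ the normalized blow-up of the ideals $I_{n\lambda}$, where $\lambda$ runs over the generators of the rays of the fan.

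After enlarging $n$, all $D_{n\lambda}$ are Cartier. Let $\widetilde S=\operatorname{Spec}\bigoplus\mathcal O_{\widetilde Y}(L_{n\lambda}-D_{n\lambda})$. It is proper and birational over the $n$-th Veronese quotient of $S'$, and $S'$ has degree $n^{\dim T}$ over that quotient.

Since $\widetilde S$ is flat over $\widetilde Y$, it suffices to integrate $1$ over its restriction to a subvariety $V\subset\widetilde Y$. By equivariant Riemann–Roch [Edidin-Graham2], this integral is the leading term of the Hilbert series
$$\sum_\lambda\chi(V,L_{n\lambda}-D_{n\lambda})\,e^{-n\lambda}.$$
On each cone of the fan the Euler characteristic is a polynomial, with top term $(L_{n\lambda}-D_{n\lambda})^{\dim V}\cdot V/(\dim V)!$. So the leading term of the series is $n^{-\dim T}$ times the stated integral. ∎

### §2.3. The class of an orbit

Let $X$ be the wonderful compactification of the adjoint group of $G$. We use the following facts, valid in all characteristics ([Brion-Kumar], §6.1).

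The variety $X$ is smooth and projective, and carries an action of $G\times G$. The map $(u,t,u')\mapsto utu'$ extends to an open chart $U\times\mathbb A\times U^-$, where $\mathbb A$ is the affine space with coordinates $\alpha_i(t)$. The $T\times T$-fixed points are the Weyl translates of the origin of this chart. They lie in the closed orbit, a product of two flag varieties.

Let $Z\subset X\times W$ be the closure of $\{(g,gv)\}\cong G$, with $G$ acting on the left, and let $\pi:Z\to W$ be the projection. If the stabilizer scheme of $v$ is finite, then $\pi_*[Z]$ is its length times $[\overline{Gv}]$.

The right translates of the chart cover an open set $X_0$. The subset $U\times\mathbb A$ is stable under right multiplication by $B$, because $tut^{-1}$ is regular on $\mathbb A$. So $X_0$ is the homogeneous bundle over $Y$ with fiber $U\times\mathbb A$. Its $T$-fixed locus is a section, which we also call $Y$. Every component of $X^T$ contains a $T\times T$-fixed point, so $X^T$ is the disjoint union of the Weyl translates $wY$.

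**Theorem II.** *For $\gamma\in A_G^*(X)$,*
$$\pi_*(\gamma\cap[Z])=c_{\rm top}(W)\sum_w w\Bigl(\frac1\Delta\int_S\gamma|_Y\Bigr),$$
*where $w$ runs over the Weyl group and $\int_S$ is given by Lemma 2.1.*

*Proof.* Since $W^T=0$, the left side is $c_{\rm top}(W)\int_Z\gamma$. By localization, $\int_Z\gamma=\sum_w w\int_{Z_0}\gamma$, where $Z_0=Z\cap(X_0\times W)$. On $X_0$ the class $\gamma$ is the pull-back of $\gamma|_Y$.

Locally over $Y$, the variety $Z_0$ is the closure of the set of points $(utg_y,\,utg_yv)$. Applying $u^{-1}$ to the second entry shows that $Z_0$ is a $T$-equivariant principal $U$-bundle over $S$. Over the fixed locus it has an invariant section, and its fibers have the positive roots as weights. Therefore $\int_{Z_0}=\Delta^{-1}\int_S$. ∎

## §3. The class of the orbit closure

Now let $W$ be the space of ternary forms of degree $d$, and let $v=F\ne0$ be an equation of $C$. The group $G=\mathrm{GL}(3)/\mu_d$ acts by $gF=F(x_0g_0+x_1g_1+x_2g_2)$, where the $g_i$ are the rows of $g$. Take $B$ lower triangular, so that $Y$ is the variety of flags (point, line).

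Let $u_i$ be the weight of $x_i$, and put
$$q=du_0,\quad a=u_1-u_0,\quad b=u_2-u_0,\quad c=b-a,$$
$$[i,j]=\frac1{q+ia+jb},\qquad [i]=[i,0].$$
The simple roots are $a,c$, and $q,a,c$ is a basis of the character lattice. The coefficient $f_{ij}$ of $x_0^{d-i-j}x_1^ix_2^j$ has weight $q+ia+jb=q+sa+jc$, where $s=i+j$. The product of these weights is $c_{\rm top}(W)$. If $h,\check h$ are the hyperplane classes of the plane and its dual, then
$$L_q=dh,\qquad L_a=\check h-2h,\qquad L_c=h-2\check h .$$

The variety $X$ dominates the $\mathbb P^8$ of matrices. The hyperplane class $H$ of $\mathbb P^8$ restricts to $h-u_0$ on $Y$.

**Definition.** For $\delta\ge0$, put $O_\delta(C)=\pi_*(H^\delta\cap[Z])$.

Suppose the stabilizer scheme of $C$ in $\mathrm{PGL}(3)$ has dimension $\delta$. Then $O_\delta(C)$ is the equivariant class of the orbit closure in $W$, multiplied by the degree of the closure of the stabilizer in $\mathbb P^8$. Its value at $u_0=u_1=u_2=1/d$ is the predegree.

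With $E_n=q\int_Sh^n$, Theorem II gives
$$O_\delta(C)=c_{\rm top}(W)\sum_{S_3}\frac1{q\,abc}\sum_{n=0}^2\binom\delta n(-u_0)^{\delta-n}E_n ,\tag{3.1}$$
where $S_3$ permutes the $u_i$.

Adding to $E_n$ a function of $q,a,b$ that is symmetric in $a,b$ does not change (3.1). We write $\equiv$ for equality modulo such functions. Most congruences below follow by applying the rule
$$R(a,b)\,[0,e]\equiv-R(b,a)\,[e]$$
and collecting terms.

### §3.1. Cutting by a point-condition

Let $C'$ be a component of $C$, with degree $d'$ and multiplicity $m$. Let $Y'$ be the ruled surface obtained by pulling back $Y\to\mathbb P^2$ to the normalization of $C'$, and let $S'$ be as in §2.2.

Put $N_n=\int_Yh^n/\bigl((a-L_a)(c-L_c)\bigr)$. From $h^3=\check h^3=0$ and $h^2\check h=h\check h^2=1$ we get
$$N_0=\frac6{a^4c}-\frac3{a^3c^2}-\frac3{a^2c^3}+\frac6{ac^4}\equiv\frac{3(a+2b)}{a^4b^2},$$
$$N_1=\frac{3(a-c)}{a^3c^2}\equiv-\frac3{a^3b},\qquad N_2=\frac{c-2a}{a^2c^2}\equiv\frac1{a^2b}.$$

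**Lemma 3.1.** $E_n=N_n+\sum_{C'}m\int_{S'}h^n$.

*Proof.* The coefficient of $x_0^d$ is a $U$-invariant function on $W$. It gives a function of weight $q$ on $S$, to which we apply (2.1).

Where the two root coordinates are nonzero, $S$ is a line bundle over a torus bundle over $Y$. There the divisor of our function consists of the zero section and the preimage of $C$. The closure of the zero section is the total space of $L_a^\vee\oplus L_c^\vee$, and gives $N_n$. The preimage of $C$ gives the sum.

Any other component would give a divisor of $Z$ lying over the boundary $\partial X$. Such a divisor is $G$-stable. A $G$-stable set of forms vanishing at $(1:0:0)$ is $\{0\}$, so the divisor would lie in $\partial X\times\{0\}$. This is impossible, since $\dim\partial X=7$ and $\dim Z=9$. ∎

The cone $\mathcal C$ of $S'$ is spanned by the points $\lambda=q+sa+jc$ with $s\ge m$, $j\ge0$. Write $L,D$ for $L_\lambda,D_\lambda$. Integrating along rays in Lemma 2.1 gives
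$$\int_{S'}1=\iint\frac{12\,(L-D)^2\,ds\,dj}{(q+sa+jc)^5},\qquad\int_{S'}h=\iint\frac{6\,h\,(L-D)\,ds\,dj}{(q+sa+jc)^4},\tag{3.2}$$
and $\int_{S'}h^2=0$.

### §3.2. Simple poles

Let $Q(s,j)$ be piecewise polynomial of degree $\le2$. Expand $\iint24\,Q\,(q+sa+jc)^{-5}ds\,dj$ in partial fractions with respect to $q$, and let $\langle Q\rangle$ be the sum of the terms with simple poles.

**Lemma 3.2.** *(i) $\int_{S'}1=\langle(L-D)^2/2\rangle$.*

*(ii) Let $Q$ be a polynomial on a convex, possibly unbounded, polygon, and zero elsewhere. Let $Q_2$ be its quadratic part. Then $\langle Q\rangle$ is the sum over the vertices $(s_0,j_0)$ of*
$$\frac1{q+s_0a+j_0c}\iint Q_2\,e^{-sa-jc}\,ds\,dj .$$
*The integral is over the tangent cone at the vertex, moved to the origin, and is read as a rational function. In particular $\langle Q\rangle=0$ if $Q$ is piecewise affine.*

*Proof.* (i) Up to the factor $\Delta$, this is the integral of $1$ over an invariant subvariety of the smooth variety $X_0\times W$. Localizing there shows that the only denominator involving $q$ is $c_{\rm top}(W)$, whose roots in $q$ are simple. By (3.2) the integral vanishes at $q=\infty$.

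(ii) Write $24x^{-5}=\int_0^\infty t^4e^{-tx}dt$. By [Brion1], an exponential integral over a polygon is the sum of the integrals over its tangent cones. A term of degree $n$ in the expansion of $Q$ at a vertex then produces a pole of order $3-n$. ∎

We label points of the $(s,j)$-plane by their *exponents* $(i,j)=(s-j,j)$. Define
$$\omega(e)=\frac{(2a-b)[e]}{a^3c^2},\qquad\Omega_\beta(i,j)=\frac1{c^3}\Bigl(\frac{[i,j]}{a+\beta c}-\frac{(a^2-\beta ac+\beta^2c^2)\,[i+j]}{a^3}\Bigr).$$
Lemma 3.2 gives
$$\bigl\langle s(s-2j)\,\mathbf 1_{s\ge e}\bigr\rangle=-2\omega(e).\tag{3.3}$$
Next take a segment $j=J(s)$ of slope $\beta$, whose left and right ends have exponents $x$ and $x'$. The region below it gives
$$I:=\bigl\langle(J(s)-j)_+^2/2\bigr\rangle=\Omega_\beta(x')-\Omega_\beta(x).\tag{3.4}$$
For a horizontal ray starting at $x$, the value is $I=-\Omega_0(x)$.

Finally, for $k\ne l$ define
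$$\Theta_{k,l}(g)=-\frac1{(l-k)a^3}\Bigl(\frac{l^3\,[g/l]}{lb-ka}+\frac{k^3\,[g/k]}{la-kb}\Bigr).$$
This is symmetric in $k$ and $l$. Direct substitution gives
$$\Omega_1(0,e)\equiv\omega(e),\qquad\omega(e)+\Omega_0(0,e)\equiv\Omega_1(e,0)=-\frac{[e]}{a^3b},\tag{3.5}$$
and, with $\beta=k/(k-l)$,
$$(k+l)\,\omega(g/l)-(l-k)\bigl(\Omega_\beta(g/k,0)-\Omega_\beta(0,g/l)\bigr)\equiv\Theta_{k,l}(g).\tag{3.6}$$

### §3.3. Intersection numbers on a tree

Let $P$ be a point of the normalization of $C'$, that is, a branch at a point $p$ of the plane. Take affine coordinates centered at $p$. Let $f$ be the equation of $C$, and let $z(t)\in\Bbbk[[t]]^2$ parametrize the branch.

Let $K=\Bbbk((t^{\mathbb R}))$ be the algebraically closed field of Hahn series, with valuation ring $\mathfrak o$ and maximal ideal $\mathfrak m$. A lattice $\Lambda\subset\mathfrak o^2$ has a basis $t^\rho e_1,\ t^{\rho+\sigma}e_2$, where $e_1,e_2$ is a basis of $\mathfrak o^2$ and $\rho,\sigma\ge0$.

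The homothety class $\zeta$ of $\Lambda$ can be viewed as the disc of directions $e_1+\eta e_2$ with $\operatorname{val}\eta\ge\sigma$. These discs form a tree with root $\zeta_0=[\mathfrak o^2]$, in which $\zeta$ has depth $\sigma=\sigma(\zeta)$. We write $\Lambda=(\rho,\zeta)$.

Let $\psi(\Lambda)$ be the least valuation of a coefficient of the polynomial
$$f(z+\xi\,t^\rho e_1+\xi'\,t^{\rho+\sigma}e_2)\in K[\xi,\xi'].$$
Along each ray of the tree, $\psi$ is a concave piecewise linear function of $(\rho,\sigma)$. For $s\ge m$ put
$$\psi_s^*(\zeta)=\max_{\rho\ge0}\bigl(\psi(\rho,\zeta)-s\rho\bigr).$$
Each disc $\zeta$ defines a Gauss valuation on $\Bbbk(Y')$. Denote by $D(\zeta)$ its value on $D$.

**Lemma 3.3.** *$D(\zeta_0)=\psi^*_s(\zeta_0)$, and $\partial_\sigma D=(\partial_\sigma\psi_s^*-j)_+$.*

*Proof.* Linear programming duality turns (2.2) into
$$\operatorname{val}D=\max_{\rho,\tau\ge0}\Bigl(\min_{i',j'}\bigl(\operatorname{val}f_{i'j'}+(i'+j')\rho+j'\tau\bigr)-s\rho-j\tau\Bigr).$$
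The inner minimum is the Gauss valuation of $f(z+xe_1+(y+\eta x)e_2)$, where $x,y,\eta$ have weights $\rho,\ \rho+\tau,\ \sigma$. It equals $\psi(\rho,\zeta_\tau)$, where $\zeta_\tau$ is the point of depth $\min(\tau,\sigma)$ on the path to $\zeta$.

So $D(\zeta)=\max_{\tau\le\sigma}(\psi_s^*(\zeta_\tau)-j\tau)$. The claim follows, since $\psi_s^*$ is concave along this path. ∎

Let $\varepsilon$ be the order of contact of $C'$ with its general tangent line, with $\varepsilon=\infty$ if $C'$ is a line. Call $p$ *special* if it is a singular point of $C_{\rm red}$, or a smooth point where the contact exceeds $\varepsilon$.

The tangent lines form a section $\Sigma$ of $Y'$, which defines the *tangent ray* in each tree. Put $A=L_a\cdot\Sigma$ and $A'=L_c\cdot\Sigma$. Then $2A+A'=-3d'$. Also $\Sigma^2=-A'$, since $L_{-c}$ is the relative tangent bundle of $Y\to\mathbb P^2$.

At a non-special point, $f$ is a unit times $(y-x^\varepsilon\cdot\text{unit})^m$. Hence $\psi=m\min(\rho+\sigma,\varepsilon\rho)$ along the tangent ray, and $\psi$ does not change when $\zeta$ leaves that ray. By Lemma 3.3, we have $D=\theta\,\Sigma$ away from the special fibers, where
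$$\theta=\Bigl(\frac{\varepsilon m-s}{\varepsilon-1}-j\Bigr)_+,\qquad\text{or}\quad\theta=(m-j)_+\ \text{ for a line.}$$

Thus $h(L-D)=d'(s-2j-\theta)$, and (3.2) gives
$$\begin{aligned}\frac1{d'}\int_{S'}h&=N_2[m]+\frac{m[m]^2}{ac}-(\varepsilon-1)m^3[m]^2[\varepsilon m][0,m]\\&\equiv\frac1{(\varepsilon-1)a^2}\Bigl(\frac{\varepsilon^2[m]}{\varepsilon b-a}+\frac{[\varepsilon m]}{\varepsilon a-b}\Bigr)=:\Upsilon(C').\end{aligned}\tag{3.7}$$
For a line we let $\varepsilon\to\infty$, which gives $\Upsilon(C')=[m]/(a^2b)$.

It remains to compute $E_0$. For each branch $P$ at a special point, choose a point $\zeta_P$ of large depth $\sigma_P$ on the tangent ray. Discard the part of the tree beyond $\zeta_P$.

**Lemma 3.4.** *Summing over these branches,*
$$(L-D)^2=(L-\theta\Sigma)^2+\sum_P\Bigl(-2(s-2j)D(\zeta_0)+2\theta D(\zeta_P)-\theta^2\sigma_P-\int_{\rm tree}(\partial_\sigma D)^2\,d\sigma\Bigr).$$

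*Proof.* We may take $\lambda$ rational. A finite cover of the base curve, separable or not, multiplies both sides by its degree. So we may assume that the $f_{ij}$ split into linear factors in the slope variable. The function $D$ is then piecewise linear on the finite tree spanned by their roots, and locally constant off it. After a further cover, its breaks and the $\zeta_P$ have integral depth.

The points of integral depth in the finite tree are the components of the fiber in a model obtained by repeatedly blowing up smooth points of fibers. On this model
$$D=\theta\widetilde\Sigma+\sum D(\zeta)F_\zeta ,$$
where the $F_\zeta$ are the components. The proper transform $\widetilde\Sigma$ meets only the $F_{\zeta_P}$, and $\widetilde\Sigma^2=\Sigma^2-\sum\sigma_P$.

Over $P$, the vertical part of $D$ is $D(\zeta_0)$ times the fiber, plus the total exceptional divisors with the increments of $D$ as coefficients. These exceptional divisors are orthogonal, of square $-1$. Finally, $L$ has degree $s-2j$ on a fiber. ∎

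By an *edge* we mean a segment of the corner locus of $\psi$, or of the boundary $\rho=0$. Its *length* is the variation of $\sigma$ along it. We view the gradient $(\partial_\rho\psi,\partial_\sigma\psi)$ as a point of the $(s,j)$-plane. The *dual* of an edge is the segment joining the gradients on its two sides. For an edge in $\rho=0$, the dual is the horizontal ray starting at the gradient.

Put $e(\rho)=\partial_\rho\psi(\rho,\zeta_0)$.

**Proposition 3.5.**
$$\int_{S'}1=3d'\omega(m)+\langle Q_\infty\rangle+\sum_P\Bigl(2\int_0^\infty\bigl(\omega(e(\rho))-\omega(m)\bigr)d\rho-\sum_{\rm edges}\mathrm{length}\cdot I(\mathrm{dual})\Bigr),$$
*where*
$$Q_\infty=-\theta\,(dd'+sA+jA')-\tfrac12\theta^2A'+\sum_P\Bigl(\theta\bigl(\psi_s^*(\zeta_P)-j\sigma_P\bigr)-\tfrac12\theta^2\sigma_P\Bigr).$$

*Proof.* Apply Lemma 3.2(i) to Lemma 3.4. By (3.3), the term $L^2/2=d'(s-2j)(2d-3s)/2$ gives $3d'\omega(m)$.

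Where $\theta>0$, Lemma 3.3 gives $D(\zeta_P)=\psi_s^*(\zeta_P)-j\sigma_P$. So the terms containing $\theta$ add up to $Q_\infty$.

We have $D(\zeta_0)=\int_0^\infty(e(\rho)-s)_+\,d\rho$. By (3.3), this term gives the integral over $\rho$.

For almost all $(s,\zeta)$, the maximum defining $\psi_s^*(\zeta)$ is attained on exactly one edge, and $(s,\partial_\sigma\psi_s^*)$ lies on the dual of that edge. Lemma 3.3 and (3.4) now give the sum over edges. ∎

Edges whose dual lies on the axis $j=0$ contribute nothing, and we ignore them.

### §3.4. The local invariants

Let $p$ be a special point, of multiplicity $M$ on $C$. For a line $\ell$ through $p$, choose coordinates with $\ell=\{y=0\}$ and $x$ general. Put
$$n_\ell(\rho,\kappa)=\min\{i\rho+j\kappa:\ x^iy^j\text{ occurs in }f\}.$$
For $\gamma>1$, let $(i(\gamma),j(\gamma))$ be the vertex of the Newton polygon that minimizes $i+\gamma j$. For large $\gamma$ this vertex is $(i_\infty,m_\ell)$, where $m_\ell\ge0$ is the multiplicity of $\ell$ in $C$.

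Let the branch $P$ have multiplicity $\mu$, and intersection number $\nu_\ell$ with $\ell$. Write $\ell_P$ for its tangent line and $\nu=\nu_{\ell_P}$. Let $\sigma_\ell$ be the length of the common part of the path to $\zeta$ and the ray toward the constant direction $\ell$.

**Lemma 3.6.** *(i) Let $\rho<\mu$. Then $\psi(\rho,\zeta_0)=M\rho$. If $\sigma_\ell>0$, then $\psi=n_\ell\bigl(\rho,\min(\rho+\sigma_\ell,\nu_\ell)\bigr)$.*

*(ii) Let $\rho>\mu$ and $\rho+\sigma_{\ell_P}<\nu$. Then $\psi=n_{\ell_P}(\mu,\rho+\sigma_{\ell_P})$.*

*Proof.* The first assertion is clear. In the other two, the arguments of $n_\ell$ are the Gauss valuations of $x$ and $y$ on $z+\Lambda$, and the second exceeds the first. By continuity we may take $\rho>0$.

The irreducible factors of the corresponding weighted initial form of $f$ are $x$, $y$, or binomials $y^k-\alpha x^l$ with $k<l$. In (i), the initial forms of $x,y$ on $z+\Lambda$ are a variable and a nonzero polynomial of degree $\le1$. In (ii), they are a nonzero constant and a nonconstant linear form. In neither case does one of the factors vanish. ∎

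Now suppose that $C'$ is not a line. Define the Hasse derivatives by $z(t+x)=\sum z^{(n)}(t)x^n$. For $r\ge0$, let $\Lambda_r$ be the lattice spanned by the vectors
$$t^{n(1+r)}z^{(n)}(t),\qquad n\ge1.$$
The polynomials $(1+x)^\mu-1$ and $(1+x)^\nu-1$ are linearly independent. So in coordinates adapted to $\ell_P$ we have $\Lambda_0=t^\mu\mathfrak o\oplus t^\nu\mathfrak o$, and the vectors with $n\le\nu$ span $\Lambda_r$ for all $r$.

By Cramer's rule, a basis of $\Lambda_r$ is given by any pair $k=k(r)<l=l(r)$ minimizing
$$\operatorname{ord}_t\det(z^{(k)},z^{(l)})+(k+l)(1+r).$$
Put
$$\Psi(r)=\psi(\Lambda_r)=\operatorname{val}f\bigl(z+\xi\,t^{k(1+r)}z^{(k)}+\xi'\,t^{l(1+r)}z^{(l)}\bigr).$$
Then $k$, $l$ and $\Psi'$ are step functions with finitely many steps. For large $r$ they equal $1$, $\varepsilon$ and $\varepsilon m$. We choose $\zeta_P$ so that $(\rho_P,\zeta_P)=\Lambda_{r_P}$ for some large $r_P$.

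The next lemma takes the place of Puiseux expansions.

**Lemma 3.7.** *Let $\Lambda\subset\mathfrak m\Lambda_0$, and let $r>0$ be maximal with $\Lambda\subset\Lambda_r$. Then $\psi(\Lambda)=\Psi(r)$.*

*Proof.* Let $\bar f(\xi,\xi')$ be the initial form of $f$ on $z+\Lambda_r$. It is a polynomial on the plane $\Lambda_r/\mathfrak m\Lambda_r$. The image of $\Lambda$ in this plane is a nonzero subspace. So it suffices to show that $\bar f$ does not vanish on any line through the origin.

For $\alpha\in\Bbbk$ put $\tilde t=t+\alpha t^{1+r}$. Then
$$z(\tilde t)-z(t)=\sum_{n\ge1}\alpha^n\,t^{n(1+r)}z^{(n)}(t)\in\Lambda_r .$$
The reductions $\bar z(\alpha)$ of these vectors trace an irreducible component of $\bar f=0$ through the origin. By the definition of $\Lambda_r$ this component spans the plane, so it is not a line.

Substituting $\tilde t$ for $t$ in a power series preserves its order and its leading coefficient. By Taylor's formula, the vectors $t^{k(1+r)}z^{(k)}(\tilde t)$ and $t^{l(1+r)}z^{(l)}(\tilde t)$ lie in $\Lambda_r$. Their determinant has unchanged order, so they are again a basis.

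In this basis, and with center $z(\tilde t)$, the initial form of $f$ is the same polynomial $\bar f$. Hence some affine automorphism of the plane preserves $\bar f$ and takes the origin to $\bar z(\alpha)$. For general $\alpha$, the point $\bar z(\alpha)$ lies on only one component of $\bar f=0$. So the origin lies on only one component, and that component is not a line. ∎

### §3.5. Summing over the edges

For branches of lines we take $\rho_P=1$ and $\sigma_P=\Gamma-1$, with one large number $\Gamma$.

**Lemma 3.8.** *In the term of Proposition 3.5 indexed by $P$, the integral and the edges in $\rho>\mu$ contribute, modulo $\equiv$,*
$$2\mu\,\omega(M)+\mu\int_1^{\nu/\mu}\omega(j(\gamma))\,d\gamma+\int_0^{r_P}\Theta_{k,l}(\Psi')\,dr-(2\rho_P+\sigma_P)\,\omega(m).\tag{3.8}$$
*Here $j(\gamma)$ refers to $\ell_P$. For a line, replace $\nu/\mu$ by $\Gamma$ and omit the third term.*

*Proof.* Consider the path of lattices that runs first through $t^\mu\mathfrak o\oplus t^\kappa\mathfrak o$ for $\mu\le\kappa\le\nu$, and then through the $\Lambda_r$. Parametrize it as $(\rho^\kappa,\zeta^\kappa)$ by the increasing function $\kappa=\rho+\sigma$.

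Let $\zeta\wedge\zeta^\kappa$ be the last common point of the paths to $\zeta$ and to $\zeta^\kappa$. The lattice $(\rho,\zeta)$ lies in $(\rho^\kappa,\zeta^\kappa)$ exactly when $\rho+\sigma(\zeta\wedge\zeta^\kappa)\ge\kappa$. So by Lemmas 3.6(ii) and 3.7, the level sets of $\psi$ in $\rho>\mu$ are
$$\rho=\kappa-\sigma(\zeta\wedge\zeta^\kappa).$$
On such a level set, the gradient has exponent $(0,e(\kappa))$ when $\zeta$ lies between $\zeta_0$ and $\zeta^\kappa$. Elsewhere it lies on the axis $j=0$. So two kinds of edges contribute.

First, each jump of $e$ gives an edge of length $\sigma(\zeta^\kappa)$, whose dual joins $(0,e(\kappa+))$ to $(0,e(\kappa-))$. By (3.5) and summation by parts, these edges give $-\int(\omega(e)-\omega(m))\,d\sigma$ along the path. Adding the integral in Proposition 3.5 we get
$$2\mu\,\omega(M)+\int_{\rm path}\omega(e)\,d(\rho+\kappa)-(2\rho_P+\sigma_P)\,\omega(m).$$
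On the first part of the path $e(\kappa)=j(\kappa/\mu)$, which gives the second term of (3.8).

Second, the path $\Lambda_r$ itself consists of edges. On each of them, the derivatives $\rho',\kappa'$ with respect to $r$ are $k,l$ in some order. The dual joins $(0,\Psi'/\kappa')$ to $(\Psi'/\rho',0)$, and the length is $|\kappa'-\rho'|\,dr$. Also $e=\Psi'/\kappa'$. By (3.6) and the symmetry of $\Theta$, these edges and the rest of the path integral give the third term. ∎

For a line $\ell$ in the tangent cone at $p$, with $(i,j)=(i(\gamma),j(\gamma))$, define
$$\mathcal N(p,\ell)=\int_1^\infty\Bigl(\frac{(i+j)[i+j]-M[M]}{a^3c\,(\gamma-1)^2}-\frac{(ia+jb)[i,j]}{abc\,(\gamma a-b)^2}-\frac{j[j]-m_\ell[m_\ell]+\gamma^{-2}\,i[i]}{a^3b}\Bigr)d\gamma .$$
Here $(\gamma a-b)^{-2}$ is integrated through its primitive $-1/(a(\gamma a-b))$. So $\mathcal N(p,\ell)$ is a finite sum of rational functions, one for each vertex of the Newton polygon.

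**Lemma 3.9.** *Take the second term of (3.8) together with the contribution of the edges in $\rho\le\mu$. Sum over all branches of $C$ at $p$, with weights $m$. Modulo $\equiv$, the result is the sum over the lines $\ell$ of the tangent cone of*
$$\mathcal N(p,\ell)+\frac{(c\,i(1+)-aM)[M]}{a^3c^2}-m_\ell\,\Xi(i_\infty,m_\ell)-(\Gamma-1)\frac{m_\ell[m_\ell]}{a^3b},\tag{3.9}$$
*where $\Xi(i,j)=([i,j]-[i+j])/(a^2c^2)$.*

*Proof.* The Newton polygon of a branch has at most one side, and Newton polygons add under products. So
$$j(\gamma)=\sum_{\nu_\ell>\gamma\mu}m\mu,\qquad i(\gamma)=\sum_{\nu_\ell<\gamma\mu}m\nu_\ell .$$
By Lemma 3.6, the contributing edges lie over the rays toward the lines $\ell$ of the tangent cone. They are the following.

| edge | dual | total weighted length |
|---|---|---|
| $\rho=\mu,\ \ \rho+\sigma=\gamma\mu<\nu_\ell$ | $(0,j)$ to $(i,j)$ | $j\,d\gamma$ |
| $\rho<\mu,\ \ \rho+\sigma=\nu_\ell=\gamma\rho$ | $(i,0)$ to $(i,j)$ | $i\,d\gamma/\gamma^2$ |
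| $\rho+\sigma=\gamma\rho,\ \ \rho<\min(\mu,\nu_\ell/\gamma)$, $\gamma$ a break | the side of the polygon at $\gamma$ | $(\gamma-1)(i+\gamma j)/\gamma$ |
| $\rho=0,\ \ \sigma<\nu_\ell$ | ray from $(i_\infty,m_\ell)$ | $i_\infty+m_\ell(\Gamma-1)$ |

Put
$$\Phi(\gamma)=\frac{(\gamma-1)(i+\gamma j)}\gamma\,\Omega_{1/(1-\gamma)}(i,j).$$
Since $i+\gamma j$ is continuous, the third row contributes minus the sum of the jumps of $\Phi$. For $\gamma_0$ close to $1$, this equals $\Phi(\gamma_0)-\Phi(\Gamma)+\int_{\gamma_0}^\Gamma\Phi'\,d\gamma$.

Between breaks, differentiation gives
$$\Phi'-j\,\Omega_0(i,j)-\frac i{\gamma^2}\Omega_1(i,j)=\frac{(i+j)[i+j]}{a^3c(\gamma-1)^2}-\frac{(ia+jb)[i,j]}{abc(\gamma a-b)^2}.$$
At the two ends,
$$\Phi(\gamma_0)=-\frac{M[M]}{a^3c(\gamma_0-1)}+\frac{(c\,i(1+)-aM)[M]}{a^3c^2}+o(1),$$
$$\Phi(\Gamma)=\bigl(i_\infty+m_\ell(\Gamma-1)\bigr)\Omega_0(i_\infty,m_\ell)+m_\ell\,\Xi(i_\infty,m_\ell)+o(1).$$
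The fourth row cancels the first term of $\Phi(\Gamma)$.

The first two rows leave the integrands $j\,\Omega_0(0,j)$ and $i\,\Omega_1(i,0)/\gamma^2$, and (3.8) supplies $j\,\omega(j)$. By (3.5) their sum is $\equiv-(j[j]+\gamma^{-2}i[i])/(a^3b)$.

Adding up and letting $\gamma_0\to1$ gives (3.9), up to an error that tends to $0$ as $\Gamma\to\infty$. Both sides are affine in $\Gamma$, so the error is zero. ∎

Let $\chi(C')$ denote $2-2g$ minus the number of branches of $C'$ at special points, where $g$ is the geometric genus. This is the Euler characteristic of the non-special part of $C'$. If $C'$ is not a line, put $\Theta_{C'}=\Theta_{1,\varepsilon}(\varepsilon m)$.

**Lemma 3.10.** *The expression $\bigl(3d'-\sum_P(2\rho_P+\sigma_P)\bigr)\omega(m)+\langle Q_\infty\rangle$ is congruent to*
$$\Bigl(\chi(C')-\sum r_P\Bigr)\Theta_{C'}$$
*if $C'$ is not a line. If $C'$ is a line, it is congruent to*
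$$\frac{\bigl(b-\chi(C')(a+2b)\bigr)[m]}{a^3b^2}+\sum_P\Bigl(\Xi(i_\infty,m)+(\Gamma-1)\frac{[m]}{a^3b}\Bigr).$$

*Proof.* Suppose $C'$ is not a line, and put $R=\sum r_P-\chi(C')$. The derivative $z^{(1)}$ is a section of a line bundle of degree $2g-2-A$. The Wronskian $\det(z^{(1)},z^{(\varepsilon)})$ is a section of a line bundle of degree $(1+\varepsilon)(2g-2)+3d'$ [Stöhr-Voloch]. Both vanish only over special points. Moreover,
$$\rho_P=1+r_P+\operatorname{ord}z^{(1)},$$
$$2\rho_P+\sigma_P=(1+\varepsilon)(1+r_P)+\operatorname{ord}\det(z^{(1)},z^{(\varepsilon)}).$$
Summing over $P$ gives $A+\sum\rho_P=R$ and $A'+\sum\sigma_P=(\varepsilon-1)R$.

For $m<s<\varepsilon m$ we have $\psi_s^*(\zeta_P)=\Psi(r_P)-s\rho_P$. Therefore $Q_\infty=(\varepsilon-1)R\,\theta^2/2+\text{const}\cdot\theta$. The expression becomes
$$-R\bigl((\varepsilon+1)\,\omega(m)-(\varepsilon-1)\langle\theta^2/2\rangle\bigr),$$
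which is $\equiv-R\,\Theta_{C'}$ by (3.4) and (3.6).

For a line, $A=-2$ and $A'=1$. Lemma 3.6 gives $\psi_s^*(\zeta_P)=m\sigma_P+(m+i_\infty-s)_+$. So, up to a piecewise affine function,
$$Q_\infty=2s\theta+\sum_P\theta\,(m+i_\infty-s)_++\Bigl(1+\sum\sigma_P\Bigr)\frac{\theta^2}2 .$$
By Lemma 3.2,
$$\langle Q_\infty\rangle=2\,\Xi(0,m)+\sum_P\bigl(\Xi(i_\infty,m)-\Xi(0,m)\bigr)-\Bigl(1+\sum\sigma_P\Bigr)\Omega_0(0,m).$$
Now use (3.5) and the congruence $2\omega(m)+\Xi(0,m)\equiv-(a+2b)[m]/(a^3b^2)$. ∎

### §3.6. The formula

**Theorem III.** *Let $C$ be any plane curve of degree $d$, over an algebraically closed field of any characteristic. For every $\delta\ge0$, the class $O_\delta(C)$ is given by (3.1) with*
$$E_2\equiv\frac1{a^2b},\qquad E_1\equiv-\frac3{a^3b}+\sum_{C'}m\,d'\,\Upsilon(C'),$$
$$\begin{aligned}E_0\equiv{}&\frac{3(a+2b)}{a^4b^2}+\sum_{C'\ \rm a\ line}\frac{m[m]\bigl(b-\chi(C')(a+2b)\bigr)}{a^3b^2}\\&+\sum_{C'\ \rm not\ a\ line}m\Bigl(\chi(C')\,\Theta_{C'}+\sum_P\int_0^\infty\bigl(\Theta_{k,l}(\Psi')-\Theta_{C'}\bigr)dr\Bigr)\\&+\sum_{p\ \rm special}\Bigl(\frac{M[M]\bigl((2-\tau_p)(2a-b)-c\bigr)}{a^3c^2}+\sum_\ell\mathcal N(p,\ell)\Bigr).\end{aligned}$$
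*Here $C'$ runs over the components of $C$, $P$ over the branches of $C'$ at special points, and $\ell$ over the $\tau_p$ distinct lines of the tangent cone at $p$. All the integrals reduce to finite sums.*

*Proof.* The values of $E_1$ and $E_2$ come from Lemma 3.1 and (3.7).

For $E_0$, insert Proposition 3.5 in Lemma 3.1 and apply Lemmas 3.8–3.10. The last two terms of (3.9) cancel against the sum over $P$ in the case of lines in Lemma 3.10.

At each special point, $\sum m\mu=M$ and $\sum_\ell i(1+)=(\tau_p-1)M$. So the first terms of (3.8) and the second terms of (3.9) add up to the fraction in the last line. ∎

**Remark.** In characteristic $0$ we always have $(k,l)=(1,2)$. Factor $f$ into Puiseux roots. A root whose contact exponent with a fixed root of $P$ is $\kappa$ contributes $\min(\mu\kappa,\nu+2r)$ to $\Psi(r)$. So $\Psi'(r)$ is twice the number of roots, counted with multiplicity, that have $\mu\kappa>\nu+2r$.

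Two identities simplify the formula. First, let $C$ be reduced with a single branch at $p$. Its Newton polygon has vertices $(0,\mu)$ and $(\nu,0)$, and substitution shows that
$$\text{the term of }p\text{ in the last line of }E_0\ \text{ is }\ \equiv\Theta_{\mu,\nu}(\mu\nu).\tag{3.10}$$
Second, partial fractions give
$$\Theta_{k,l}(g)\equiv-\frac{k+l}{a^3b\,q}+\frac g{a^2b\,q^2}-\frac{g^4\,[g/k]\,[0,g/l]}{kl(l-k)\,q^3}.\tag{3.11}$$

Now let $C$ be smooth, of degree $d\ge3$. At each point write it as $y=y(x)$, with $x$ a local parameter. For $n>\varepsilon$, consider the set of $\rho>0$ for which
$$\min_{l\ge2}\bigl(\operatorname{ord}y^{(l)}+l\rho\bigr)$$
is attained at $l=n$. Let $\chi_n$ be the sum, over all points of $C$, of the lengths of these sets. Put $\chi_n=0$ for $n<\varepsilon$, and define $\chi_\varepsilon$ by $\sum\chi_n=3d-d^2$.

For $\rho<1$ the minimum is attained at the order of contact of the tangent line. In characteristic $0$ it is attained at $l=2$ for all $\rho>1$, so that $\chi_n$ is the Euler characteristic of §1.

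**Corollary.** *For a smooth curve of degree $d\ge3$, in any characteristic,*
$$O_0(C)=c_{\rm top}(W)\Bigl(\frac1{d(u_0u_1u_2)^3}-\sum_{n=2}^d\chi_n\sum_{\rm cyc}\frac{n^3}{ab\,q^3(q+a)(q+b)(q+na)(q+nb)}\Bigr),$$
*where the inner sum is over the cyclic permutations of the $u_i$. The predegree is*
$$d^8-\sum_{n=2}^d\chi_n\,n^3\bigl(28d^2-24d(n+1)+6n^2+9n+6\bigr).$$
*Two smooth curves of degree $d$ have the same class $O_0$ if and only if they have the same numbers $\chi_n$.*

*Proof.* Here $k=1$, the index $l$ attains the above minimum for $\rho=1+r$, and $\Psi'=l$. So Theorem III and (3.10) give
$$E_0\equiv N_0+\sum\chi_n\,\Theta_{1,n}(n).$$
The sum $\sum(n-\varepsilon)\chi_n$ equals $\sum\operatorname{ord}y^{(\varepsilon)}$, the degree of the Wronskian. Hence $\sum n\chi_n=d^2$ and $\sum(n+1)\chi_n=3d$.

Consequently $N_0$ and the first two terms of (3.11) add up, modulo $\equiv$, to
$$N_0+\frac{dN_1}q+\frac{d^2N_2}{q^2}=\int_Y\frac q{(q-dh)(a-L_a)(c-L_c)} .$$
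By localization on $X$, this contributes $\int_{\mathbb P^8}(-dH)^{-1}=1/(d(u_0u_1u_2)^3)$ to the sum in (3.1). The last term of (3.11) gives the cyclic sums.

At $u_i=1/d$, the cyclic sum $\sum\varphi/(ab)$ becomes the integral of $\varphi$ over $\mathbb P^2$, with $q=1+dh$, $a+b=-3h$ and $ab=3h^2$. Taking the coefficient of $h^2$ gives the predegree.

For the last claim, let $2\le n\le d-2$, and take the residue of $O_0/c_{\rm top}(W)$ along $q+na=0$. Only two summands have a pole there, one with coefficient $\chi_n$ and one with coefficient $\chi_{d-n}$. Only the residue of the first has a further pole along $q+b=0$. So the class determines $\chi_n$. The values of $\sum\chi_n$ and $\sum n\chi_n$ then determine $\chi_{d-1}$ and $\chi_d$. ∎

### §3.7. Examples

For a smooth complex curve with only simple flexes, $\chi_3=3d(d-2)$ and $\chi_2=9d-4d^2$. The Corollary gives its class in every degree. The predegree is
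$$d^8-1372d^4+7992d^3-15879d^2+10638d,$$
as in [Aluffi-Faber1]. For $d=4$, with $c_i$ the elementary symmetric functions of the $u_i$, the class is
$$2688\,(2c_1^3+c_1c_2+c_3)(9c_1^3+12c_1c_2-11c_3),$$
as in [LPT].

The complex quartic with an $A_6$ singularity has three simple flexes. Its Newton polygon at the singular point has vertices $(0,2)$ and $(4,0)$, and its two Puiseux roots there have contact $7/2$. Theorem III and (3.10) give
$$E_0\equiv N_0-\tfrac72\Theta_{1,2}(2)+\tfrac72\Theta_{1,2}(4)+3\,\Theta_{1,3}(3).$$
Evaluating through (3.11), the predegree is $65536+5824-57344-12231=1785$. This is one eighth of $14280$, in agreement with [LPT].

Let $Q$ be a power of the characteristic, and let $C$ be the Hermitian curve $x_0^{Q+1}+x_1^{Q+1}+x_2^{Q+1}=0$. Then $\varepsilon=Q$, $\chi_{Q+1}=Q^3+1$ and $\chi_Q=(1+Q)(1-Q^2)$. The Corollary gives the predegree
$$Q^3(Q^2-1)(Q^3+1),$$
which is the order of the stabilizer $\mathrm{PGU}_3(Q)$. So the orbit closure has degree $1$. Indeed, it is the linear space of forms $\sum a_{ij}x_i^Qx_j$.

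The wild terms cannot be omitted. In characteristic $3$, a supersingular cubic has a single flex. At that flex $\operatorname{ord}y^{(2)}=9$, so $\chi_3=9$ and the predegree is $216$. The stabilizer scheme has length $9\cdot12$, so the orbit closure is a quadric. It is the zero locus of the Hasse invariant.

Finally, again in characteristic $3$, the cuspidal cubic $y^2=x^3+x^2y$ has no flex at all. At its cusp, $(k,l,\Psi')$ equals $(1,3,3)$ for $r<1$ and $(1,2,2)$ for $r>1$. Hence
$$E_0\equiv N_0+\Theta_{2,3}(6)+\Theta_{1,3}(3).$$
This is also the value for the complex cuspidal cubic. The integral over $r$ supplies exactly the contribution of the flex that the cusp has absorbed.
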